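\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm,geometry,graphicx}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\tensor}{\otimes}
\newcommand{\plus}{\oplus}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\conn}{\mathbin{\square}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\conflict}{\mathrel{\#}}
\newcommand{\error}{\mathsf{E}}
\newcommand{\infer}[3]{\dfrac{#2}{#3}\,\mbox{\small$#1$}}

\title{\LARGE\textbf{P-time sequentialization of MALL conflict nets:\\
Inversion instead of confluence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
This paper gives a short, self-contained proof of Hughes' theorem on
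\emph{conflict nets} for multiplicative-additive linear logic (MALL):
they are exactly the translations of proofs, and one can recognise a
conflict net, and extract a proof from it, in p-time (polynomial time).

Conflict nets are defined by an \emph{erasure} rewrite. The original
argument shows that erasure is confluent, taking the connectives two at
a time. We take them one at a time, and show that any erasure step on
the translation of a proof can be performed on the proof itself. No
outside result is needed. The argument also shows that the coherence
space conditions in the definition of a conflict net never have to be
tested.
\end{quotation}

\section{Introduction}

Hughes \cite{Hug08} represents a MALL proof by a \emph{linking}: its
axiom links, together with a relation recording which pairs of axioms
are separated by a $\with$-rule. To test a linking one repeatedly erases
a \emph{ready} root of its sequent. A \emph{conflict net} is a linking
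which can be erased completely, and which is a \emph{slicing} (a maximal
map from a $P_4$-free coherence space). The main theorem of \cite{Hug08}
(Theorems~4 and~5 there) says:
\begin{itemize}
\item[(1)] The conflict nets are exactly the translations of proofs.
\item[(2)] One can decide in p-time whether a linking is a conflict net,
and if it is, find a proof which translates to it.
\end{itemize}
A successful run of erasure is a proof read from the bottom up. The
difficulty is that several roots may be ready at once, and a p-time test
cannot try every order. So one must know that no choice is a bad one.
Hughes deduces this from confluence.

This paper proves (1) and (2), with the definitions unchanged, from a
more direct fact: \emph{if a linking comes from a proof, so does
everything obtained by erasing a ready root}
(Proposition~\ref{prop-inversion}). Having a proof in hand, we never
compare two erasure steps. If the root is a $\parr$, $\plus$ or $\with$,
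we strike it out of the proof. If it is a $\tensor$, we slide its rule to
the bottom.

The danger lies in moving a $\tensor$-rule past a $\with$-rule, since
this changes the linking. Here is the standard example, which also
appears in \cite{Hug08}:
\[
\infer{\tensor}{P,\dual P\qquad
  \infer{\with}{\dual Q,Q\quad\dual Q,Q}{\dual Q,\,Q\with Q}}
  {P,\,\dual P\tensor\dual Q,\,Q\with Q}
\qquad\qquad
\infer{\with}{
  \infer{\tensor}{P,\dual P\quad\dual Q,Q}{P,\,\dual P\tensor\dual Q,\,Q}\quad
  \infer{\tensor}{P,\dual P\quad\dual Q,Q}{P,\,\dual P\tensor\dual Q,\,Q}}
  {P,\,\dual P\tensor\dual Q,\,Q\with Q}
\]
Readiness excludes the move. On the left the $\with$ is not ready,
because the $\tensor$-rule ties all three links into one piece. On the
right the $\tensor$ is not ready, because the conflicts created by the
$\with$-rule put it on a cycle. These two observations are the heart of
the general argument.

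Table~\ref{table-summary} shows what is saved. Most of what follows
recalls the definitions of \cite{Hug08}.
Propositions~\ref{prop-slicing} and~\ref{prop-progress} write out the
induction which that paper leaves as routine, and
Proposition~\ref{prop-inversion} takes the place of confluence. We obtain
that if one complete run of erasure succeeds then all do. We neither use
nor reprove the further fact that all failing runs end in the same state.

\begin{table}[ht]
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{.25\textwidth}|p{.37\textwidth}|p{.27\textwidth}|}
\hline
\textsl{Task} & \textsl{In \cite{Hug08}} & \textsl{Here}\\\hline\hline
Order of erasure is irrelevant &
Local confluence for ten pairs of connectives, then Newman's lemma \cite{New42} &
One edit of a proof for each connective\\\hline
Pieces touch all formulas &
Hu's characterisation of maximal maps \cite{Hu99} &
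Immediate from maximality\\\hline
Testing for a slicing &
Cograph recognition \cite{CPS85} and a maximality test &
Unnecessary\\\hline
Length of a run &
Lexicographic measure; at most $(n+n^2)g$ &
One number; at most $ng+1$\\\hline
\end{tabular}
\end{center}
\caption{\label{table-summary}The two arguments, for $n$ links on a
sequent with $g$ vertices.}
\end{table}

\paragraph*{Related work.}
The proof in \cite{Hug08} is the only earlier one we know for the erasure
criterion. Hughes and Heijltjes \cite{HH16} later recast conflict nets as
trees of links with a different p-time criterion, \emph{coalescence},
which Acclavio and Manara extend to a richer logic \cite{AM24,AM26}.
Coalescence builds a proof from the axioms down. It rewrites trees whose
links are generalised to whole subsequents, and we need neither device.
Di Guardia, Laurent, Tortora de Falco and Vaux Auclair \cite{DLTV26} give
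a graph-theoretic proof of sequentialization for the slice nets of
\cite{HG05}, which have a different, geometric criterion.

Our edits of proofs are standard in kind. Permuting rules goes back to
Kleene \cite{Kle52}, and the invertibility of $\parr$ and $\with$ is basic
to focusing \cite{And92}. The closest precedent is the argument of van
Glabbeek and Hughes \cite{GH16}, who commute a suitable rule to the
bottom of a proof in order to show that slice nets identify proofs modulo
rule commutation; see also \cite{Hug18} for quantifiers. Their
commutations include the one displayed above, which is unavailable for
conflict nets. What we add is that readiness avoids it, and that the
resulting inversion suffices for (1) and (2). The final assembly follows
the progress-and-preservation pattern of type soundness \cite{WF94}.

\section{Preliminaries}

\subsection{MALL}

MALL is taken without cut and without units \cite{Gir87}. Formulas are
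built with $\tensor$, $\parr$, $\with$ and $\plus$ from literals, which
come in dual pairs $P,\dual P$. The connectives $\with$ and $\plus$ are
\defn{additive}. A \defn{sequent} is a finite forest of parse trees,
called its \defn{formulas}. The rules are:
\[
\infer{\mathsf{ax}}{}{P,\dual P}
\qquad
\infer{\parr}{\Delta,A_0,A_1}{\Delta,A_0\parr A_1}
\qquad
\infer{\plus_i}{\Delta,A_i}{\Delta,A_0\plus A_1}
\]
\[
\infer{\tensor}{\Delta_0,A_0\qquad A_1,\Delta_1}{\Delta_0,A_0\tensor A_1,\Delta_1}
\qquad
\infer{\with}{\Delta,A_0\qquad\Delta,A_1}{\Delta,A_0\with A_1}
\]
Nothing below depends on the order of the formulas in a sequent. To read
sequents as lists, insert a permutation beneath each rule.

The formulas $A_i$ displayed in the premises are \defn{active}. If $r$ is
the connective vertex which a rule introduces, the rule is an
\defn{$r$-rule}. Following occurrences downwards, we regard each sequent
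in a proof of $\Gamma$ as a subforest of $\Gamma$. Since the premises of
a $\with$-rule share $\Delta$, there may be several $r$-rules for one $r$.
Any subproof whose conclusion contains $r$ has at least one, as $r$
cannot be followed up to an axiom.

\subsection{Coherence spaces}

A \defn{coherence space} is here a finite set with a symmetric,
irreflexive relation $\conflict$ of \defn{conflict}. Distinct elements
which do not conflict are \defn{adjacent}, written $\frown$. The
\defn{sum} $L_0+L_1$ and the \defn{product} $L_0\times L_1$ both extend
the disjoint union of $L_0$ and $L_1$. Elements on opposite sides
conflict in the sum, and are adjacent in the product. A space is
\defn{contractible} if its conflict graph has no induced four-vertex path
$P_4$.

A relation $R$ between two spaces is a \defn{map} if, for all
$(l,x),(m,y)\in R$,
\[
l\frown m\ \text{ implies }\ x\frown y,
\qquad\text{and}\qquad
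x\conflict y\ \text{ implies }\ l\conflict m.
\]

\section{Linkings and proof translation}

\begin{definition}
A \defn{linking} $\lambda:L\to\Gamma$ comprises a sequent $\Gamma$ and a
coherence space $L$ of \defn{links}. Each link has two \defn{ends}, which
are leaves of $\Gamma$ with dual labels, and distinct links with a common
end conflict.
\end{definition}
We also write $\lambda$ for the relation
$\{(l,x):x\text{ is an end of }l\}$. The undirected \defn{graph}
$\lambda^\#$ is the forest $\Gamma$ together with a vertex for each link,
an edge from each link to each of its ends, and an edge between any two
conflicting links. The linking is \defn{connected} if $L$ is non-empty
and $\lambda^\#$ is connected.

A \defn{piece} is a connected component of $L$ under \emph{adjacency}. A
set of links \defn{touches} a subformula if one of them has an end in it.
It \defn{chooses} the argument $A_i$ of $A_0\with A_1$ or $A_0\plus A_1$
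if it touches $A_i$ and not $A_{1-i}$.

\paragraph*{Translation.}
Each rule acts on linkings. An axiom gives an \defn{axiom linking}: one
link on $P,\dual P$. The $\parr$- and $\plus$-rules leave the space of
links alone. From spaces $L_0$ and $L_1$, the $\tensor$-rule forms
$L_0\times L_1$ and the $\with$-rule forms $L_0+L_1$. Links always keep
their ends. The linking obtained in this way from a proof $\Pi$ is its
\defn{translation}. Such a linking is \defn{sequentializable}, and $\Pi$
is a \defn{sequentialization} of it.

Thus the links are the axioms of $\Pi$, and two of them conflict iff
their branches meet at a $\with$-rule.\footnote{The other advertised
properties of the translation can be read off from this. It is p-time,
since we need only trace each axiom down and find where each pair meets.
It is invariant under transposing two $\with$-rules, or raising a $\parr$-
or $\plus$-rule over a $\with$-rule, since these preserve the axioms and
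the kind of rule at which each pair meets.} In particular, the graph of
the translation of a subproof is a subgraph of the graph for $\Pi$.

\section{Slicings}

The leaves of $\Gamma$ form a coherence space $\Gamma^\#$. Two distinct
leaves conflict when they lie in one formula and the least subformula
containing both is additive.
\begin{definition}
A linking $\lambda:L\to\Gamma$ is a \defn{slicing} if $L$ is contractible
and $\lambda$ is maximal, under inclusion, among maps from $L$ to
$\Gamma^\#$.
\end{definition}
Say that link-leaf pairs $(l,x)$ and $(m,y)$ \defn{clash} if $l,m$ are
equal or adjacent, while $x,y$ are equal or in conflict. The two
conditions on a map say precisely that no two distinct pairs in it clash.
Every pair clashes with itself. So $\lambda$ is a maximal map iff:
\begin{itemize}
\item[(S1)] no two distinct pairs in $\lambda$ clash, and
\item[(S2)] every link-leaf pair clashes with some pair in $\lambda$.
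\end{itemize}

\begin{proposition}\label{prop-touch}
Let $l$ be a link of a slicing $\lambda$, and $A$ a formula of its
sequent. Some link equal or adjacent to $l$ has an end in $A$. Hence
every piece touches every formula.
\end{proposition}
\begin{proof}
Take a leaf $x$ of $A$. By (S2), $(l,x)$ clashes with some
$(m,y)\in\lambda$. Since $y=x$ or $y\conflict x$, the leaf $y$ is in $A$.
\end{proof}

\begin{proposition}\label{prop-slicing}
Every sequentializable linking is a connected slicing.
\end{proposition}
\begin{proof}
By induction on the proof. An axiom linking is clearly a connected
slicing. Suppose the last rule introduces $A_0\conn A_1$, and note that it
does not alter conflict among the links, or among the leaves, of any one
premise.
\begin{itemize}
\item\emph{Connected.} The new vertex is joined to the graph of each
premise, and to the unused argument if $\conn$ is $\plus$.
\item\emph{Contractible.} Both $P_4$ and its complement are connected, so
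an induced $P_4$ in a sum or product would lie on one side.
\item\emph{(S1).} Pairs from different premises do not clash: for $\with$
their links conflict, and for $\tensor$ their leaves are adjacent.
\item\emph{(S2).} Take a pair $(l,x)$. If $x$ is in the premise from
which $l$ comes, use the induction hypothesis. Otherwise there are two
cases.

If $\conn$ is $\tensor$, take any link $l'$ of the other premise. There
$(l',x)$ clashes with some $(m,y)$ in the linking. So does $(l,x)$,
because $l\frown m$.

If $\conn$ is additive, the premise of $l$ contains some $A_i$, and $x$
is in $A_{1-i}$. By Proposition~\ref{prop-touch} for that premise, a link
$m$ equal or adjacent to $l$ has an end $y$ in $A_i$. Then
$x\conflict y$, so $(l,x)$ clashes with $(m,y)$.\qedhere
\end{itemize}
\end{proof}

\section{Erasure and inversion}

Let $\lambda:L\to\Delta,A_0\conn A_1$ be a connected linking, and $r$ the
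root of $A_0\conn A_1$. The following clauses say when $r$ is
\defn{ready}, and define the set $\lambda\setminus r$ of linkings obtained
by \defn{erasing} it.
\begin{itemize}
\item $\square=\parr$. Always ready. The result is one linking, with the
same links, on $\Delta,A_0,A_1$.
\item $\square=\plus$. Ready if $L$ chooses some $A_i$. The result is one
linking, with the same links, on $\Delta,A_i$.
\item $\square=\with$. Ready if every piece chooses $A_0$ or $A_1$. The
result is $\{\lambda_0,\lambda_1\}$, where $\lambda_i$ is the linking on
$\Delta,A_i$ obtained by restricting $\lambda$ to the pieces which choose
$A_i$.
\item $\square=\tensor$. Ready if $r$ is on no cycle of $\lambda^\#$.
Deleting $r$ then leaves two components, one containing $A_0$ and the
other $A_1$. The result is $\{\lambda_0,\lambda_1\}$, the linkings with
these components as their graphs.
\end{itemize}

\begin{proposition}\label{prop-progress}
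A sequentializable linking is an axiom linking or has a ready root.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-slicing} the linking is a connected slicing. If
the last rule of a sequentialization is not an axiom, the root it
introduces is ready. For $\parr$ there is nothing to check. A $\tensor$
is the only connection between the graphs of its two premises. For
$\with$ and $\plus$, each piece touches the new formula
(Proposition~\ref{prop-touch}) and comes from a single premise
$\Delta,A_i$, so it chooses $A_i$.
\end{proof}

\begin{proposition}[Inversion]\label{prop-inversion}
Let $r$ be a ready root of $\lambda$. Then $\lambda$ is sequentializable
iff every member of $\lambda\setminus r$ is sequentializable.
\end{proposition}
\begin{proof}
From right to left, applying the $r$-rule to $\lambda\setminus r$ gives
back $\lambda$. Indeed, for $\with$ links in different pieces conflict,
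and for $\tensor$ links in different components are adjacent.

Conversely, let $\Pi$ be a sequentialization of $\lambda$, and let
$A=A_0\conn A_1$ be the formula with root $r$. As $A$ is a formula of the
conclusion, it is never active in $\Pi$. By
Proposition~\ref{prop-slicing}, every subproof translates to a connected
slicing, to which Proposition~\ref{prop-touch} applies.
\begin{itemize}
\item $\square=\parr$. Write $A_0,A_1$ for $A$ throughout $\Pi$, and drop
the $r$-rules, which now do nothing.

\item $\square=\plus$, where $L$ chooses $A_i$. The links above an
$r$-rule touch its active formula, so that formula is $A_i$. Write $A_i$
for $A$ throughout $\Pi$, and drop the $r$-rules.

\item $\square=\with$. No $\tensor$-rule has $A$ in its conclusion. For
there would be an $r$-rule above it, so its links would touch both $A_0$
and $A_1$; yet they form a product of non-empty spaces, and so lie in one
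piece of $\lambda$.

The other rules pass their context to every premise. Hence each axiom $l$
lies above exactly one $r$-rule. If it lies above the premise containing
$A_i$, then by Proposition~\ref{prop-touch} its piece touches $A_i$, and
so chooses $A_i$. Now keep only the subproof of this premise at each
$r$-rule, write $A_i$ for $A$ throughout, and drop the $r$-rules. The
surviving axioms are the links of $\lambda_i$, and any two meet at the
same rule as before. So this proof translates to $\lambda_i$.

\item $\square=\tensor$. Pick an $r$-rule, and let $\mu_0,\mu_1$ be the
translations of its two subproofs. Their graphs are disjoint, connected,
and each joined to $r$. As $r$ is on no cycle, no other vertex outside
them is joined to both.

Suppose there is a rule $\rho$ directly beneath. It is not a
$\with$-rule, since a link from its other premise would be joined to both
graphs by conflicts. Nor is it a $\parr$-rule with one active formula in
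each $\mu_i$, since its $\parr$-vertex would be joined to both. So $\rho$
is a $\parr$-, $\plus$- or $\tensor$-rule, and the active formulas which
it takes from our $r$-rule lie in the context of a single $\mu_i$. Apply
$\rho$ to that subproof first, and the $r$-rule afterwards. The
translation is still $\lambda$ (when $\rho$ is a $\tensor$-rule, because
$\times$ is associative and commutative).

Repeat until the $r$-rule is last. The graphs of its two subproofs are
then the components left by deleting $r$, so these subproofs translate to
the members of $\lambda\setminus r$.\qedhere
\end{itemize}
\end{proof}

A \defn{cluster} is a finite set of linkings, or the error symbol
$\error$. The \defn{erasure} rewrite $\leadsto$ has the following steps.
\begin{itemize}
\item A set with a member that is not connected rewrites to $\error$.
\item In a set whose members are all connected, we may delete an axiom
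linking, or replace a member $\lambda$ by the members of
$\lambda\setminus r$, for a ready root $r$ of $\lambda$.
\end{itemize}
A \defn{run} from $\lambda$ is a sequence
$\{\lambda\}\leadsto X_1\leadsto X_2\leadsto\cdots$. It is \defn{complete}
if it ends in a cluster with no further step, and \defn{succeeds} if it
ends in $\emptyset$. A linking is \defn{erasable} if some run from it
succeeds.

\begin{definition}[\cite{Hug08}]
A linking is a \defn{conflict net} if it is both a slicing and erasable.
\end{definition}

\begin{proposition}\label{prop-run}
Take any complete run from a linking $\lambda$. It succeeds iff $\lambda$
is sequentializable.
\end{proposition}
\begin{proof}
Call a cluster \emph{good} if it is a set of sequentializable linkings.
If $X\leadsto Y$, then $X$ is good iff $Y$ is good. For an error step
neither is good, by Proposition~\ref{prop-slicing}. For deleting an axiom
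linking the claim is clear, and for erasing a root it is
Proposition~\ref{prop-inversion}. So $\lambda$ is sequentializable iff the
last cluster is good. By Propositions~\ref{prop-slicing}
and~\ref{prop-progress}, the only good cluster with no further step is
$\emptyset$.
\end{proof}
Thus ``some run succeeds'' and ``every complete run succeeds'' give the
same notion, since complete runs exist by the next theorem. In
\cite{Hug08} clusters contain only slicings. This too makes no
difference, because every linking in a successful run is
sequentializable, hence a slicing.

\begin{theorem}[Termination]\label{thm-termination}
If $\lambda$ has $n$ links and its sequent has $g$ vertices, every run
from $\lambda$ has at most $ng+1$ steps.
\end{theorem}
\begin{proof}
Give such a linking the weight $ng$, and a set of linkings the sum of
their weights. A step other than an error either deletes a non-empty
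linking, or shares out its links among linkings on strictly smaller
sequents. Either way the weight drops. An error step ends the run.
\end{proof}

\subsection{P-time correctness}

\begin{theorem}\label{thm-ptime}
Whether a linking is erasable, and whether it is a conflict net, are the
same question. It can be decided in time polynomial in the number $n$ of
links and the number $g$ of vertices of the sequent.
\end{theorem}
\begin{proof}
An erasable linking is sequentializable by Proposition~\ref{prop-run}, so
it is a slicing by Proposition~\ref{prop-slicing}.

To decide erasability, take arbitrary steps until none is left. By
Proposition~\ref{prop-run} this one run gives the answer, and by
Theorem~\ref{thm-termination} it has at most $ng+1$ steps. Links are never
copied, so a cluster has at most $n$ non-empty members, while an empty
member causes an immediate error. For each member, connectedness and
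readiness are read off from the connected components of its graph, of its
adjacency graph, and of its graph with one $\tensor$-root deleted. These
are at most $g+2$ graphs, each with at most $n+g$ vertices. The same
components give the result of erasing. So each step is p-time.
\end{proof}

\subsection{Sequentialization}

\begin{theorem}[Sequentialization]
The conflict nets are exactly the sequentializable linkings. A
sequentialization of a conflict net can be found in p-time.
\end{theorem}
\begin{proof}
A conflict net has a successful run, so it is sequentializable by
Proposition~\ref{prop-run}. A sequentializable linking is a slicing by
Proposition~\ref{prop-slicing}. It has a complete run by
Theorem~\ref{thm-termination}, and that run succeeds by
Proposition~\ref{prop-run}.

To find a sequentialization, compute a run as in
Theorem~\ref{thm-ptime}. Record an $r$-rule whenever a root $r$ is erased,
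and an axiom whenever an axiom linking is deleted. Since the $r$-rule
rebuilds $\lambda$ from $\lambda\setminus r$, these rules, at most $ng$ in
number, form a proof which translates to the given net.
\end{proof}

\end{document}
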